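\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\wt}{\mathrm{wt}_2}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof That Gold Functions and Switched Cube Functions\\
Have No 0-Extension in Dimension $n>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beierle and Carlet proved that, for $n>5$, neither the Gold APN functions over
$\F_{2^n}$ nor the quadratic APN functions $x\mapsto x^3+\mu(x)$, with $\mu$
Boolean, extend to a quadratic APN function of maximum linearity in dimension
$n+1$. They did so by deriving and solving systems of equations in the
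coefficients of an unknown linear map. We give a shorter proof in which no such
system has to be solved. For the Gold functions, a single sum is shown to equal
both $0$ and $1$. For the switched cube functions, one lemma on binary expansions
reduces the problem to Weil's bound for rational functions of bounded degree. As
in the original proof, the switched cube functions in dimensions $7$ and $9$ are
covered by earlier published computations.
\end{abstract}

\section{Introduction and Preliminaries}

Let $n\geq 3$ be an integer, let $q=2^n$, and let $\tr(x)=\sum_{i=0}^{n-1}x^{2^i}$
be the absolute trace on $\F_q$. The word \emph{linear} always means
$\F_2$-linear. A function $F$ from an $n$-dimensional $\F_2$-vector space to
itself is \emph{almost perfect nonlinear (APN)} if, for each $x\neq 0$, the
derivative $u\mapsto F(u+x)+F(u)$ takes no value more than twice. Its
\emph{linearity} is $2^n-2\delta$, where $\delta$ is the least Hamming distance
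from a nontrivial linear combination of the coordinates of $F$ to an affine
Boolean function.

How large the linearity of an APN function can be is not known;
see~\cite{BK} for recent bounds. For quadratic APN functions it is at most
$2^{n-1}$. Beierle, Leander and Perrin showed that, up to equivalence, those which
attain the maximum arise from functions in one variable fewer, as follows.

\begin{definition}[\cite{BLP}]
Let $F\colon\F_q\to\F_q$ be quadratic and APN, let $L\colon\F_q\to\F_q$ be linear,
and let $a\in\F_q^*$. If
\[
T\colon\F_q\times\F_2\to\F_q\times\F_2,\qquad
(x,y)\mapsto\bigl(F(x)+yL(x),\ y\tr(ax)\bigr)
\]
is APN, then $T$ is a \emph{$(0,L,a)$-extension} of $F$. A function having such an
extension is \emph{0-extendable}.
\end{definition}

The Gold functions in dimension $5$ are 0-extendable~\cite{KI,BLP}, and so are
four classes of functions in dimension $7$~\cite{BLP}. Beierle and Carlet proved
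that no further examples come from the Gold functions, or from switched cube
functions such as the function $x^3+\tr(x^9)$ of~\cite{BCL}. The purpose of this
paper is to give simpler proofs of their two theorems.

\begin{theorem}[\cite{BC}]\label{thm:gold}
If $n>5$ and $t$ is a positive integer coprime to $n$, then the function
$F(x)=x^{2^t+1}$ on $\F_{2^n}$ is not 0-extendable.
\end{theorem}

\begin{theorem}[\cite{BC}]\label{thm:switched}
If $n>5$, then no APN function on $\F_{2^n}$ of the form $F(x)=x^3+\mu(x)$, with
$\mu\colon\F_{2^n}\to\F_2$ quadratic, is 0-extendable.
\end{theorem}

The proof in~\cite{BC} is the only earlier one known to us. It uses six lemmas on
binary expansions, three of which are left to the reader as analogous to a fourth.
These yield equations in $a$ and the coefficients of $L$, which are shown to be
inconsistent by elimination, in three cases for Theorem~\ref{thm:gold} and in two
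for Theorem~\ref{thm:switched}.

We take three ideas from~\cite{BC}: to read off univariate coefficients by means
of binary weights, to remove $\mu$ by looking only at those $x$ with
$\tr(x^{-3})=0$, and to reduce the unknown linear map to a few terms. What is new
is the way the contradictions are reached. For Theorem~\ref{thm:gold}, we exhibit
a sum in which all coefficients of $L$ cancel at once. For
Theorem~\ref{thm:switched}, we pass to the adjoint of $L$ and use a different
family of exponents. This family alone leaves so few terms that Weil's bound
applies, whatever their values.

Both proofs start from the easy half of the criterion of~\cite{BLP}, whose proof we
include. The element $b$ below is the value at $x$ of the \emph{ortho-derivative}
of $F$, see~\cite{CCP}. We write $\Delta_x(u)=F(u+x)+F(u)+F(x)+F(0)$.

\begin{proposition}[\cite{BLP}]\label{prop:criterion}
Suppose that $F$ has a $(0,L,a)$-extension $T$. Let $x,b\in\F_q^*$ satisfy
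$\tr(ax)=0$ and $\tr(b\Delta_x(u))=0$ for all $u$. Then $\tr(bL(x))=1$.
\end{proposition}

\begin{proof}
As $F$ is quadratic and APN, $\Delta_x$ is linear with kernel $\{0,x\}$, so its
image is the whole hyperplane $\{z:\tr(bz)=0\}$. If $\tr(bL(x))=0$, then
$L(x)=\Delta_x(u)$ for some $u$, and
\[
T(u+x,1)+T(u,1)=\bigl(F(x)+F(0),\,0\bigr)=T(x,0)+T(0,0).
\]
Hence the derivative of $T$ in direction $(x,0)$ takes some value at least four
times, a contradiction.
\end{proof}

Every function $f\colon\F_q^*\to\F_q$ has a unique expansion
\begin{equation}\label{eq:coeff}
f(x)=\sum_{m\bmod (q-1)}c_mx^m,\qquad\text{and}\qquad
c_m=\sum_{x\in\F_q^*}f(x)x^{-m}.
\end{equation}
We view a residue $m$ modulo $q-1$ as the cyclic word formed by the $n$ binary
digits of its least non-negative representative, with positions numbered modulo
$n$. The number of ones is its \emph{weight} $\wt(m)$. Multiplying or dividing by
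$2$ rotates the word. Finally, multiplying out and using $x^q=x$, we have for all
$\ell_0,\dots,\ell_{n-1},x\in\F_q$, with indices modulo $n$,
\begin{equation}\label{eq:product}
(1+\tr(x))\sum_j\ell_jx^{2^j}
=\sum_j(\ell_{j-1}+\ell_j)\,x^{2^j}+\sum_{i<j}(\ell_i+\ell_j)\,x^{2^i+2^j}.
\end{equation}

\section{The Case of Gold Functions}

We shall add up the conditions of Proposition~\ref{prop:criterion} over a set of
odd size, chosen so that $L$ disappears from the sum. The set is defined by the two
exponents $r_1,r_2$ of the next lemma.

\begin{lemma}\label{lem:gold}
Let $n>5$, $1\leq t<n/2$ and $d=2^t+1$, and define $r_1,r_2,e_1,e_2,e_3$ by
\[
\begin{array}{c|cc|ccc}
 & r_1 & r_2 & e_1 & e_2 & e_3\\ \hline
t=1 & 7 & 13 & 10 & 17 & 16\\
t=2 & 3 & 11 & 8 & 17 & 16\\
t\geq 3 & 3 & 3d & 4+2^t & 1+2^{t+2} & 4+2^{t+2}
\end{array}
\]
In the list of the $2n$ residues $d+2^kr_i$, where $i\in\{1,2\}$ and $k$ runs
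modulo $n$, exactly three entries have weight at most $2$, namely $e_1,e_2,e_3$.
\end{lemma}

\begin{proof}
If the ones of $2^kr_i$ avoid the positions $0$ and $t$, there is no carry and the
weight is $2+\wt(r_i)>2$. We list the sums for all other $k$.

\paragraph{Case $t\leq 2$.} In increasing order of $k\in\{-3,\dots,2\}$, they are
\[
\begin{array}{c|l|l}
 & d+2^kr_1 & d+2^kr_2\\ \hline
t=1 & 19/4,\ 13/2,\ \mathbf{10},\ \mathbf{17}
    & 37/8,\ 25/4,\ 19/2,\ \mathbf{16},\ 29\\
t=2 & 13/2,\ \mathbf{8},\ 11,\ \mathbf{17}
    & 51/8,\ 21/2,\ \mathbf{16},\ 27,\ 49
\end{array}
\]
Each entry not in bold is a rotation of an integer below $63\leq q-1$ with at least
three ones.

\paragraph{Case $t\geq 3$.} Each sum is $\sum_j2^j$, with $j$ running through the
following list.
\[
\begin{array}{c|l}
k & d+2^kr_1\\ \hline
0 & 2,\ t\\
t & 0,\ t+2\\
-1 & -1,\ 1,\ t\\
t-1 & 0,\ t-1,\ t+1
\end{array}
\qquad\qquad
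\begin{array}{c|l}
k & d+2^kr_2\\ \hline
0 & 2,\ t+2\\
-1 & -1,\ 1,\ t-1,\ t+1\\
t-1 & 0,\ t-1,\ t+1,\ 2t-1,\ 2t\\
-t & -t,\ 1-t,\ 2,\ t\\
t & 0,\ t+2,\ 2t,\ 2t+1\\
-t-1 & -t-1,\ -t,\ -1,\ 1,\ t
\end{array}
\]
Since $n\geq 2t+1$, the positions in each row are distinct modulo $n$, except in the
last two rows on the right when $n=2t+1$. After carrying, these two become
$1,t+2,2t$ and $1-t,-1,1$, both of weight $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gold}]
Only $t$ modulo $n$ matters, and replacing $t$ by $n-t$ composes $F$ with a field
automorphism. So we may take $1\leq t<n/2$ and use the notation of
Lemma~\ref{lem:gold}. Let $H^*$ be the set of nonzero elements of trace $0$, and
suppose that $F$ has a $(0,L,a)$-extension. For $x\neq 0$ we have
$\tr(x^{-d}\Delta_x(u))=\tr\bigl(u/x+(u/x)^{2^t}\bigr)=0$, so
Proposition~\ref{prop:criterion} applies with $b=x^{-d}$. After replacing $L(x)$
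by $a^dL(x/a)$, it gives
\begin{equation}\label{eq:gold}
\tr(x^{-d}L(x))=1\qquad\text{for all }x\in H^*.
\end{equation}
Consider the Boolean function $\phi(x)=1+\tr(x^{-r_1})+\tr(x^{-r_2})$. We claim that
\begin{equation}\label{eq:sums}
\sum_{x\in H^*}\phi(x)=1\qquad\text{and}\qquad
\sum_{x\in H^*}\phi(x)\,x^{-d}L(x)=0 .
\end{equation}
This is the desired contradiction because, by~\eqref{eq:gold}, the first sum is the
trace of the second.

By~\eqref{eq:coeff}, $\sum_{x\in H^*}x^{-m}$ is the coefficient of $x^m$ in
$1+\tr(x)$. It is $1$ for $m=0$ and $0$ for $\wt(m)\geq 2$, which gives the first
sum. Likewise, $\Lambda(m)\coloneqq\sum_{x\in H^*}x^{-m}L(x)$ is the coefficient of
$x^m$ in~\eqref{eq:product}, where $L(x)=\sum_j\ell_jx^{2^j}$. It vanishes for
$\wt(m)>2$. By Lemma~\ref{lem:gold}, the second sum is therefore
\[
\sum_{i,k}\Lambda(d+2^kr_i)+\Lambda(d)
=\Lambda(d)+\Lambda(e_1)+\Lambda(e_2)+\Lambda(e_3),
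\]
and by~\eqref{eq:product} this equals
\[
\begin{array}{ll}
(\ell_0+\ell_1)+(\ell_1+\ell_3)+(\ell_0+\ell_4)+(\ell_3+\ell_4) & \text{if }t=1,\\
(\ell_0+\ell_2)+(\ell_2+\ell_3)+(\ell_0+\ell_4)+(\ell_3+\ell_4) & \text{if }t=2,\\
(\ell_0+\ell_t)+(\ell_2+\ell_t)+(\ell_0+\ell_{t+2})+(\ell_2+\ell_{t+2})
 & \text{if }t\geq 3.
\end{array}
\]
Every coefficient occurs twice, which proves~\eqref{eq:sums}.
\end{proof}

\begin{remark}
The exceptional dimension is visible in the proof of Lemma~\ref{lem:gold}: modulo
$2^5-1$, the numbers $37$, $49$ and $51$ have weight $2$.
\end{remark}

\section{The Case of Switched Cube Functions}

We first restrict the dimension, exactly as is done in~\cite{BC}. If $n$ is even, a
$(0,L,a)$-extension is a quadratic APN function in odd dimension $n+1$, and such a
function has linearity $2^{(n+2)/2}$ by~\cite{CCZ}. But its coordinate $y\tr(ax)$ is
at distance $2^{n-1}$ from the zero function, so its linearity is at least $2^n$.
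Thus $n$ must be odd.

For $n\in\{7,9\}$, the statement of Theorem~\ref{thm:switched} predates~\cite{BC},
and we quote it. Edel and Pott~\cite{EP} determined all switched cube APN functions
for $n\leq 9$, and the computations of Beierle, Leander and Perrin~\cite{BLP} show
that none of the quadratic ones in dimension $7$ or $9$ is 0-extendable (see also
the account in~\cite[Section~3]{BC}). It remains to treat odd $n\geq 11$.

We use Weil's bound in the following standard form.

\begin{proposition}[{\cite{Weil}, \cite[Theorem~2]{MM}}]\label{prop:weil}
Suppose that $f\in\F_q(X)$ is not of the form $g^2+g$ with
$g\in\overline{\F}_q(X)$. Let $f$ have $p$ distinct poles in
$\overline{\F}_q\cup\{\infty\}$, with orders adding up to $D$. Then
\[
\Bigl|\sum_v(-1)^{\tr(f(v))}\Bigr|\leq(p+D-2)\sqrt q,
\]
where $v$ runs over the points of $\F_q\cup\{\infty\}$ that are not poles of $f$.
\end{proposition}

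The bound is of no use as long as the unknown linear map may have large degree. The
next lemma will remove all but five of its terms.

\begin{lemma}\label{lem:switched}
Let $n$ be odd and $B_0=2^s+2^k$, where $s\geq 2$ and $s+3\leq k\leq n-4$. If
$A,B\in\{0,\dots,q-2\}$ have weight at most $2$ and
$A-3B\equiv 1-3B_0\pmod{q-1}$, then $A=1$ and $B=B_0$.
\end{lemma}

\begin{proof}
Since $3$ is invertible modulo $q-1$, it suffices to show that $A=1$. Put
$C=3B_0-1+A$. From $3B_0<2^{n-2}$ and $A\leq 3\cdot 2^{n-2}$ we get $C<q-1$, so $C$
is the least residue of $3B$. Now $3B$ is $0$, or a rotation of $3$ or $9$, or
consists of two disjoint blocks $11$. Call a one \emph{isolated} if both of its
cyclic neighbours are zeros. Then
\begin{equation}\label{eq:shape}
\text{if $\wt(C)\geq 3$, then $\wt(C)=4$ and $C$ has no isolated one.}
\end{equation}
We assume $A\neq 1$ and contradict~\eqref{eq:shape}.

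\paragraph{Case $2^{s+1}\nmid A$.}
Write $A=2^i+A'$, where $i\leq s$ and $A'$ is either $0$ or $2^j$ with $j>i$. Then
$C=(2^i-1)+(3B_0+A')$ has weight $i+\wt(3B_0+A')$. The ones of $3B_0$ lie in two
disjoint blocks $011$, whose lowest positions are $s$ and $k$.
\begin{itemize}
\item If $j\in\{s,k\}$, one block becomes $100$ and $\wt(C)=i+3$. So $i=1$, and the
one at position $0$ is isolated, because $s\geq 2$ and $k+2<n-1$.
\item If $j\in\{s+1,k+1\}$, one block becomes $101$ and $\wt(C)=i+4$. So $i=0$, and
the one at position $j-1$ is isolated.
\item Otherwise there is no carry, and $\wt(C)=i+4+\wt(A')>4$, because $A\neq 1$.
\end{itemize}

\paragraph{Case $2^{s+1}\mid A$.}
Here $C=(2^s-1)+(2^{s+1}+3\cdot 2^k+A)$ has ones at positions $0$ and $1$, and its
leading one is at a position at least $k+1\geq s+4$. So $\wt(C)=4$. A fourth one at
position $s+1$ or $s+2$ would be isolated. Hence $2^{s+3}$ divides $2^{s+1}+A$,
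which forces $A=2^{s+1}+2^{s+2}$ and $C=(2^s-1)+2^{s+3}+3\cdot 2^k$. If $k>s+3$,
this has weight $s+3>4$. If $k=s+3$, it equals $(2^s-1)+2^{k+2}$, whose leading one
is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switched}]
Let $n\geq 11$ be odd and suppose that $F$ has a $(0,L,a)$-extension. We have
$\Delta_x(u)\in x^2u+xu^2+\F_2$. So if $x\neq 0$ and $\tr(x^{-3})=0$, then
$\tr(x^{-3}\Delta_x(u))=\tr\bigl(u/x+(u/x)^2\bigr)=0$ for all $u$. Let $P$ be the
adjoint of $x\mapsto L(x/a)$, that is, the linear map with
$\tr(wL(x/a))=\tr(xP(w))$ for all $x,w\in\F_q$, and put
\[
\Phi(x,w)=(1+\tr(x))\,(1+\tr(w))\,\bigl(1+\tr(xP(w))\bigr).
\]
Proposition~\ref{prop:criterion}, applied at $x/a$ with $b=(x/a)^{-3}$, shows that
\begin{equation}\label{eq:vanish}
\Phi(x,a^3x^{-3})=0\qquad\text{for all }x\in\F_q^*.
\end{equation}

\paragraph{Reduction to five terms.}
Let $M(w)=P(w)+P(w)^{1/2}=\sum_km_kw^{2^k}$. Multiplying out gives
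$\Phi(x,w)=\sum c_{A,B}\,x^Aw^B$, where $A,B\in\{0,\dots,q-2\}$ have weight at most
$2$. By~\eqref{eq:product} with $\ell_j=P(w)^{2^j}$, the coefficient of $x^1$ in
$\Phi$ is $(1+\tr(w))(1+M(w))$. Applying~\eqref{eq:product} again, now in the
variable $w$, we get
\[
c_{1,\,2^s+2^k}=m_s+m_k\qquad(s<k).
\]
For $B_0=2^s+2^k$ as in Lemma~\ref{lem:switched}, the coefficient of $x^{1-3B_0}$
in~\eqref{eq:vanish} is the single term $a^{3B_0}c_{1,B_0}$, so $m_s=m_k$. As
$n\geq 11$, we may take for $(s,k)$ the pairs $(3,7)$, $(4,7)$ and $(2,k)$ with
$5\leq k\leq n-4$. Hence $m_2=m_3=\dots=m_{n-4}$, that is,
\begin{equation}\label{eq:short}
M(w)=m_2\tr(w)+\sum_{k=-3}^{1}(m_k+m_2)\,w^{2^k}.
\end{equation}

\paragraph{Applying Weil's bound.}
For $v\in\F_q\setminus\F_2$, put $x=v^2+v$ and $w=w(v)=a^3/(v^2+v)^3$. Then
$\tr(x)=0$ and $\tr(xP(w))=\tr(vM(w))$. Whenever $\tr(w)=0$,
Equations~\eqref{eq:vanish} and~\eqref{eq:short} and the invariance of the trace
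under squaring give
\[
1=\tr(vM(w))=\tr\bigl(\alpha vw^2+(\beta_0v+\beta_1v^2+\beta_2v^4+\beta_3v^8)\,w\bigr),
\]
with constants $\alpha,\beta_i\in\F_q$ that do not depend on $v$. Since
$v^8w=v^4w+a^3(v^2+v)$, the right-hand side is the trace of
\[
R(v)=\alpha vw^2+\bigl(\beta_0v+\beta_1v^2+(\beta_2+\beta_3)v^4\bigr)w+\gamma v
\]
for a further constant $\gamma\in\F_q$. So $\tr(w(v))$ and $\tr(R(v))$ are never both
zero. Writing $S(f)=\sum_{v\in\F_q\setminus\F_2}(-1)^{\tr(f(v))}$, we obtain
\begin{equation}\label{eq:count}
0=\sum_{v\in\F_q\setminus\F_2}\bigl(1+(-1)^{\tr(w(v))}\bigr)\bigl(1+(-1)^{\tr(R(v))}\bigr)
=q-2+S(w)+S(R)+S(R+w).
\end{equation}

Let $f$ be any of the rational functions $w$, $R$, $R+w$ of $v$. Its only possible
finite poles are $0$ and $1$, of orders at most $5$ and $6$, and at $\infty$ it
either vanishes or has a simple pole. We claim that
\[
S(f)\geq-13\sqrt q-3 .
\]
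If Proposition~\ref{prop:weil} applies to $f$, this follows from $p\leq 3$ and
$D\leq 12$, as $S(f)$ omits at most the three points $0,1,\infty$. Otherwise
$f=g^2+g$ with $g\in\overline{\F}_q(X)$. Then $f$ has no simple pole, so
$f(\infty)=0$ and $g(\infty)\in\F_2$. Raising the coefficients of $g$ to the $q$-th
power yields $g$ or $g+1$ and preserves $g(\infty)$, so it yields $g$. Thus
$g\in\F_q(X)$ and $S(f)=q-2$, which proves the claim.

Now~\eqref{eq:count} gives $q\leq 39\sqrt q+11$. This is false, because
$\sqrt q\geq\sqrt{2048}>45$.
\end{proof}

\section{Concluding Remarks}

Neither proof determines the map $L$. For a Gold function, the obstruction is one
explicit set of odd size, the support of $\phi$ in $H^*$, on which $x^{-d}L(x)$ sums
to zero for every linear $L$. For a switched cube function in odd dimension
$n\geq 11$, it is enough to know that the condition on $L$ can be written with a
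rational function of bounded degree. The switched cube functions in dimensions $7$
and $9$ are the only cases that still rest on computation, and it would be of
interest to settle them by a short argument. Both proofs use that the
ortho-derivative agrees with a power function on a large set. They therefore do not
decide the question, left open in~\cite{BLP,BC}, of whether any quadratic APN
function in dimension $n>7$ is 0-extendable.

\end{document}
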